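\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\rg}{\mathring{\gamma}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}

\title{Isometric Embedding in a Null Cone by Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Roesch's theorem that all large multiples of a metric on the 2-sphere embed isometrically in an asymptotically flat Null Cone, with images that foliate a neighborhood of infinity. In the first part, we check that the conformal factor in the uniformization theorem depends differentiably on the metric. In the second part, we obtain regularity from a first order elliptic system. In the final part, we write the embedding problem as a scalar fixed point equation. A single contraction then yields the embeddings, the foliation and its asymptotics. The assumption on the Gauss curvature and diameter of the background foliation is not needed.
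\end{abstract}

\tableofcontents

\section{Introduction}
The Weyl problem asks for an isometric embedding of a positively curved 2-sphere in Euclidean 3-space. Nirenberg's solution \cite{Nir} deforms the given metric to a round one and shows that the embeddable metrics along the way form an open and closed set. Li-Wang \cite{LW} extended the openness argument to general Riemannian targets. In general relativity, such embeddings provide the reference surfaces for quasi-local mass, as in the work of Brown-York \cite{BY} and Wang-Yau \cite{WY}.

Roesch \cite{Roe} took up the problem when the target is a Null Cone. His main result (\cite{Roe}, Theorem 1.3) is that, under decay assumptions, every metric on $\Sp$ embeds after scaling by a large constant, and that these embeddings foliate the end of the cone. His proof follows the method of continuity. It develops the linear theory about an arbitrary convex surface, recovers a lost derivative by Nirenberg's cancellation, and constructs unique paths of embeddings. A priori estimates then extend these paths twice, first to reach the given metric and then to reach infinity.

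For the lightcone of Minkowski space there is a much shorter route, which goes back to Brinkmann \cite{Bri}; see also Liu-Yu \cite{LY}, Le \cite{Le} and Frauendiener \cite{Fra}. There the graph of a function $\omega$ has metric $\omega^2\rg$, with $\rg$ the round metric, so the uniformization theorem solves the problem outright. In curved spacetimes, uniformization has been used to select special spheres by Alexakis-Shao \cite{AS} and Klainerman-Szeftel \cite{KS}. In \cite{Roe} it serves to choose the path of metrics.

In this paper we show that Brinkmann's route remains open in the setting of \cite{Roe}. The metric of a graph in any null hypersurface contains no derivatives of the graph function. We therefore take a graph, uniformize its metric, and use the conformal factor as a new graph function. This loses no derivatives. Far out on the cone it is a contraction, because the rescaled metric barely depends on the graph. The only differential operator we invert is $\bar\partial$ on the round sphere, and neither an openness nor a closedness argument is required.

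\subsection{Initial Setup and Main Results}
We work in the setting of \cite{Roe}. Let $\Omega\cong(S_-,\infty)\times\Sp$, $S_->0$, be a smooth null hypersurface of a spacetime, with coordinates $(s,y)$ and geodesic null generator $\uL=\partial_s$. Its degenerate metric $\sigma$ annihilates $\partial_s$, so we view it as a family $\sigma(s,\cdot)$ of Riemannian metrics on $\Sp$. The second fundamental form $\uchi$ and the curvature component $\ual(V,W)=\langle R_{\uL V}\uL,W\rangle$ obey the standard structure equations (see \cite{GJ}), which in matrix notation read
\begin{equation}\label{structure}
\partial_s\sigma=2\uchi,\qquad \partial_s\uchi=\uchi\,\sigma^{-1}\uchi-\ual .
\end{equation}
One calls $\Omega$ a \textit{Null Cone} if $\tr_\sigma\uchi>0$, and \textit{convex} if $\uchi$ is positive definite.

Fix $0<\beta<1$. All norms $\|\cdot\|_0$, $\|\cdot\|_{k,\beta}$ are taken on $(\Sp,\rg)$. We assume, for some $0<\delta<1$ and as $s\to\infty$:
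\begin{align}
\|\sigma\|_0&=O(s^2),\tag{A1}\label{a1}\\
\|\tr_\sigma\uchi-2s^{-1}\|_0&=O(s^{-2}),\tag{A3}\label{a3}\\
\|\ual\|_{1,\beta}+s\|\partial_s\ual\|_0&=O(s^{-1-\delta}).\tag{A4}\label{a4}
\end{align}
These are equivalent to the assumptions with the same labels in \cite{Roe}. We do not impose convexity, nor the assumption (A2) made there on the Gauss curvature and diameter of $\sigma(s,\cdot)$. The following result is proved in Sections 4.2 and 4.3.

\begin{theorem}\label{main}
Let $(\Omega,\sigma)$ satisfy \eqref{a1}, \eqref{a3}, \eqref{a4}, and let $\gamma$ be a $C^{\fn,\beta}$ Riemannian metric on $\Sp$, $\fn\geq3$. There is a $\lambda_0>0$ and, for every $\lambda\geq\lambda_0$, a $C^{\fn,\beta}$ isometric embedding
$$r_\lambda:(\Sp,\lambda^2\gamma)\hookrightarrow(\Omega,\sigma)$$
onto a graph $\{s=\omega_\lambda(y)\}$, such that:
\begin{enumerate}
\item the map $(\lambda,y)\mapsto(\omega_\lambda(y),y)$ is a $C^1$ diffeomorphism from $[\lambda_0,\infty)\times\Sp$ onto $\{s\geq\omega_{\lambda_0}(y)\}$;
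\item there is a positive $\omega_\infty\in C^{1,\beta}(\Sp)$ with $\sup_{\lambda\geq\lambda_0}\|\omega_\lambda-\lambda\omega_\infty\|_{1,\beta}<\infty$.
\end{enumerate}
\end{theorem}

The first property says that the images foliate a neighborhood of infinity. The second says that the foliation is \textit{asymptotically $C^{1,\beta}$ geodesic} (\cite{Roe}, Definition 4.2). Taking $\lambda=ce^{t/2}$, for any $c\geq\lambda_0$, gives the path of metrics $c^2e^t\gamma$, $t\in[0,\infty)$. Thus Theorem \ref{main} contains Theorem 1.3 of \cite{Roe}.

We use no result of \cite{Roe}. In particular we bypass its two local results, Theorems 1.1 and 1.2. The former concerns general ambient geometries and is not revisited here. The latter is reproved in an Appendix, on which Theorem \ref{main} does not depend.

Besides the inverse function and contraction mapping theorems, we need three classical facts. Throughout, $k\geq1$.
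\begin{itemize}
\item[(F1)] \textit{H\"older calculus} (\cite{Hor}, Appendix A; \cite{LO}). Composites of $C^{k,\beta}$ maps and inverses of $C^{k,\beta}$ diffeomorphisms are $C^{k,\beta}$, and
$$\|ab\|_{1,\beta}\leq C\big(\|a\|_0\|b\|_{1,\beta}+\|a\|_{1,\beta}\|b\|_0\big).$$
The map $v\mapsto H(\cdot,v(\cdot))$ is smooth on $C^{k,\beta}$ if $H$ is smooth, and is $C^1$ on $C^{1,\beta}$ if $H\in C^3$.
\item[(F2)] \textit{Uniformization} (\cite{Jos}; see \cite{Vek}, Chapter II, for the regularity of isothermal coordinates). Every $C^{k,\beta}$ metric on $\Sp$ equals $\Phi^\star(e^{2f}\rg)$ for some $C^{k+1,\beta}$ diffeomorphism $\Phi$ and some $f\in C^{k,\beta}(\Sp)$.
\item[(F3)] \textit{Schauder theory} (\cite{DN}; \cite{Mor}, Chapter 6). Let $Q$ be a linear first order elliptic system with $C^{k,\beta}$ coefficients. If $w\in C^{1,\beta}$ and $Qw\in C^{k,\beta}$, then $w\in C^{k+1,\beta}$ locally. On $\Sp$ one has $\|w\|_{k+1,\beta}\leq C(\|Qw\|_{k,\beta}+\|w\|_0)$. If moreover $Q$ has smooth coefficients and injective adjoint, it maps $C^{k+1,\beta}$ onto $C^{k,\beta}$.
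\end{itemize}
We write $\cS^k$ for the Banach space of $C^{k,\beta}$ symmetric covariant 2-tensors on $\Sp$.

\section{The Conformal Problem}
The dependence of uniformizing maps on parameters is a classical subject, see Ahlfors-Bers \cite{AB} and Earle-Schatz \cite{ES}. We need only a local statement, which we prove.

\subsection{The linearized problem}
\begin{lemma}\label{round}
For distinct points $p_1,p_2,p_3\in\Sp$, the map
$$(X,u)\mapsto\big(\pounds_X\rg-2u\rg,\;X(p_1),X(p_2),X(p_3)\big)$$
is an isomorphism from $C^{k+1,\beta}(T\Sp)\times C^{k,\beta}(\Sp)$ onto $\cS^k\times\prod_iT_{p_i}\Sp$.
\end{lemma}
\begin{proof}
Given $X$, the trace determines $u$, so we need only consider the tracefree part of $\pounds_X\rg$. Take a stereographic coordinate $z$ that is finite at each $p_i$, and write $\rg=\mu|dz|^2$, $X=\xi\partial_z+\bar\xi\partial_{\bar z}$. The tracefree part is $2\operatorname{Re}(\mu\,\partial_{\bar z}\xi\,d\bar z^2)$, which is an elliptic operator on $X$. The kernel of its adjoint consists of the tensors $\operatorname{Re}(q\,dz^2)$ with $q$ entire. Regularity at $z=\infty$ forces $q=O(|z|^{-4})$, so $q=0$, and the operator is onto by (F3). Its own kernel consists of the entire $\xi=O(|z|^2)$. These are the polynomials of degree at most two, and exactly one of them takes given values at three points.
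\end{proof}

\subsection{The conformal factor}
\begin{proposition}\label{factor}
Let $\gamma=e^{2f}\rg$ with $f\in C^3(\Sp)$, and let $g_\infty\in\cS^1$ be any Riemannian metric. There is a ball $\mathcal U\subset\cS^1$ about $g_\infty$ and a $C^1$ map $U:\mathcal U\to C^{1,\beta}(\Sp)$ with bounded derivative such that each $g\in\mathcal U$ satisfies
\begin{equation}\label{conformal}
e^{2U(g)}g=F(g)^\star\gamma
\end{equation}
for a $C^{2,\beta}$ diffeomorphism $F(g)$ of $\Sp$.
\end{proposition}
\begin{proof}
By (F2), $g_\infty=e^{-2u_0}\Phi^\star\rg$ with $\Phi\in C^{2,\beta}$ and $u_0\in C^{1,\beta}$. Let $X$ range over the $C^{2,\beta}$ vector fields on $\Sp\subset\mathbb R^3$ that vanish at $p_1,p_2,p_3$. For small $X$, the map $E_X(y)=(y+X(y))/|y+X(y)|$ is a diffeomorphism. For $u\in C^{1,\beta}(\Sp)$ put
$$\Theta(X,u)=e^{-2u}\,\Phi^\star E_X^\star\rg\in\cS^1 .$$
Here $E_X^\star\rg=dE_X\cdot dE_X$, and $\Phi^\star$ is a fixed linear automorphism of $\cS^1$, so $\Theta$ is smooth by (F1). We have $\Theta(0,u_0)=g_\infty$, and the derivative at that point,
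$$(X,u)\mapsto e^{-2u_0}\,\Phi^\star\big(\pounds_X\rg-2(u\circ\Phi^{-1})\rg\big),$$
is an isomorphism by Lemma \ref{round}. Hence $\Theta$ has a smooth local inverse $g\mapsto(X(g),u(g))$. Now
$$F(g)=E_{X(g)}\circ\Phi,\qquad U(g)=u(g)+f\circ F(g)$$
satisfy \eqref{conformal}. The map $U$ is $C^1$ by (F1), so its derivative is bounded on a small ball.
\end{proof}

\section{Null Cone: Regularity}
We write embeddings in $\Omega$ as $r=(\varphi,\Psi)$. Let $\cE^k$ be the set of those for which $\varphi\in C^{k,\beta}(\Sp)$ and $\Psi$ is a $C^{k+1,\beta}$ diffeomorphism of $\Sp$. The extra derivative on $\Psi$ was observed in \cite{Roe}, Section 3.2, where regularity is derived from a second order equation for the Gauss curvature. We stay with the first order expression
\begin{equation}\label{pullback}
(r^\star\sigma)_{ij}=\sigma_{ab}(\varphi,\Psi)\,\partial_i\Psi^a\,\partial_j\Psi^b .
\end{equation}
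Under a variation $(\eta,w)$ of $(\varphi,\Psi)$, this changes to first order by $\cD w+\eta h$, where $h=2r^\star\uchi$ and
$$(\cD w)_{ij}=\sigma_{ab}(r)\big(\partial_iw^a\partial_j\Psi^b+\partial_jw^a\partial_i\Psi^b\big)+(\partial_{y^c}\sigma_{ab})(r)\,w^c\,\partial_i\Psi^a\partial_j\Psi^b .$$
If $r\in\cE^k$, then $h$ and the coefficients of $\cD$ are $C^{k,\beta}$. When $h$ is positive definite, let $\hat\cD w$ be the $h$-tracefree part of $\cD w$. This is the operator of Li-Wang \cite{LW} in different variables.

\begin{lemma}\label{regularity}
Suppose $r\in\cE^1$ and $h$ is positive definite. Then $\hat\cD$ is elliptic. If also $r^\star\sigma\in\cS^{\fn}$ for some $\fn\geq1$, then $r\in\cE^{\fn}$.
\end{lemma}
\begin{proof}
The operator $\hat\cD$ acts between bundles of rank two. Suppose its symbol at a covector $\xi\neq0$ annihilates $w$, and put $\tau_j=\sigma_{ab}(r)w^a\partial_j\Psi^b$. Then $\xi\otimes\tau+\tau\otimes\xi=ch$ for some $c\in\mathbb R$. Evaluating on a nonzero vector in $\ker\xi$ gives $c=0$. Hence $\tau=0$ and $w=0$, which proves ellipticity.

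Now suppose $r\in\cE^k$ with $1\leq k<\fn$. Differentiating \eqref{pullback} in local coordinates gives
\begin{equation}\label{differentiated}
\cD(\partial_l\Psi)+(\partial_l\varphi)h=\partial_l(r^\star\sigma)\in C^{k,\beta}.
\end{equation}
The $h$-tracefree part and (F3) give $\partial_l\Psi\in C^{k+1,\beta}$. The $h$-trace then gives $\partial_l\varphi\in C^{k,\beta}$. So $r\in\cE^{k+1}$, and we conclude by induction.
\end{proof}

\section{Null Cone: Existence}
\subsection{Additional Setup}
We use the variable $\rho=\log s$, denote $\partial_\rho$ by a prime, and set $\bs=s^{-2}\sigma$. For a family $P(\rho,\cdot)$ of tensors on $\Sp$ and a function $v$, we write $P[v](y)=P(v(y),y)$. By \eqref{pullback},
\begin{equation}\label{graph}
\text{the graph } y\mapsto(e^{v(y)},y)\text{ has induced metric } e^{2v}\,\bs[v].
\end{equation}
The decay assumptions enter only through the next lemma. The convergence of $\bs$ is also shown in \cite{Roe}, Section 4.1.

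\begin{lemma}\label{decay}
The form $\uchi$ is positive definite for large $s$. There is a Riemannian metric $g_\infty\in\cS^1$ such that, for every $M>0$,
\begin{equation}\label{key}
\big\|\bs[\rho+u]-g_\infty\big\|_{1,\beta}+\big\|\bs'[\rho+u]\big\|_{1,\beta}\leq C_Me^{-\rho}
\end{equation}
whenever $\|u\|_{1,\beta}\leq M$ and the constant $\rho$ is sufficiently large depending on $M$.
\end{lemma}
\begin{proof}
Define $B$ by $\sigma^{-1}\uchi=s^{-1}I+s^{-2}B$, and put $A=s\ual$. By \eqref{structure} we have $\partial_s(\sigma^{-1}\uchi)=-(\sigma^{-1}\uchi)^2-\sigma^{-1}\ual$. Hence the triple $Z=(\bs,\bs^{-1},B)$ solves
\begin{equation}\label{ode}
\bs'=2e^{-\rho}\bs B,\qquad(\bs^{-1})'=-2e^{-\rho}B\bs^{-1},\qquad B'=-e^{-\rho}B^2-\bs^{-1}A .
\end{equation}
We work on a fixed half-cylinder $[\rho_0,\infty)\times\Sp$. The assumptions say that $\bs$ and $\tr B$ are bounded there, and that $\|A\|_{1,\beta}+\|A'\|_0\leq Ce^{-\delta\rho}$.

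We first show that $Z$ is bounded. The derivative $(\log\det\bs)'=2e^{-\rho}\tr B$ is $O(e^{-\rho})$, so $\det\bs$ is bounded away from zero and $\bs^{-1}$ is bounded. By the Cayley-Hamilton theorem, the tracefree part $\hat B$ satisfies the linear equation
$$\hat B'=-e^{-\rho}(\tr B)\hat B+O(e^{-\delta\rho}).$$
So $\hat B$ is bounded too.

The product inequality in (F1), applied to \eqref{ode}, now gives
$$\|Z'\|_{1,\beta}\leq C\big(e^{-\rho}\|Z\|_0+\|A\|_{1,\beta}\big)\|Z\|_{1,\beta}\leq Ce^{-\delta\rho}\|Z\|_{1,\beta}.$$
By Gr\"onwall's inequality, $\|Z\|_{1,\beta}$ and $\|Z'\|_{1,\beta}$ are bounded and $Z$ converges in $C^{1,\beta}$. Let $g_\infty$ be the limit of $\bs$. It is positive definite because $\bs^{-1}$ is bounded. Likewise $\uchi=s\bs+\bs B$ is positive definite for large $s$.

Differentiating \eqref{ode} and using the bound on $A'$ shows that $Z''$ is bounded. Thus $Z'$ and $\partial_yZ$ are uniformly $C^{0,\beta}$ in $y$ and uniformly Lipschitz in $\rho$. It follows that $Z$, and with it $P=2\bs B$, has finite $C^{1,\beta}$ norm on the half-cylinder. For $\rho\geq\rho_0+M$, the chain rule
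$$\partial_y\big(P[\rho+u]\big)=(\partial_yP)[\rho+u]+P'[\rho+u]\,\partial_yu$$
therefore gives $\|P[\rho+u]\|_{1,\beta}\leq C_M$. Since $\bs'[\rho+u]=e^{-\rho}e^{-u}P[\rho+u]$, this bounds the second term in \eqref{key}. The first is bounded by integrating:
\[g_\infty-\bs[\rho+u]=\int_\rho^\infty\bs'[t+u]\,dt.\qedhere\]
\end{proof}

\subsection{The Embedding}
We now prove Theorem \ref{main}. By (F2) we may assume $\gamma=e^{2f}\rg$ with $f\in C^{\fn,\beta}(\Sp)$, since the embeddings can be precomposed with a fixed $C^{\fn+1,\beta}$ diffeomorphism. Take $g_\infty$ from Lemma \ref{decay}, and then $\mathcal U$, $U$, $F$ from Proposition \ref{factor}. Let $\mathcal B\subset C^{1,\beta}(\Sp)$ be the closed unit ball about $u_\infty=U(g_\infty)$, and define
$$T_\rho(u)=U\big(\bs[\rho+u]\big),\qquad u\in\mathcal B .$$
For large $\rho$ this makes sense by \eqref{key}. By (F1) it is $C^1$ in $(\rho,u)$, with
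$$DT_\rho(u)\,\eta=DU\big(\bs[\rho+u]\big)\big(\eta\,\bs'[\rho+u]\big).$$
As $DU$ is bounded on the ball $\mathcal U$, estimate \eqref{key} provides $C$ and $\rho_1$ such that
\begin{equation}\label{contraction}
\|T_\rho(u)-u_\infty\|_{1,\beta}+\|DT_\rho(u)\|\leq Ce^{-\rho}\leq\tfrac13\qquad\text{for all }u\in\mathcal B,\ \rho\geq\rho_1 .
\end{equation}
So $T_\rho$ is a contraction of $\mathcal B$. Let $u_\rho$ be its fixed point, and set
$$\lambda=e^\rho,\qquad\omega_\lambda=\lambda e^{u_\rho},\qquad g_\lambda=\bs[\rho+u_\rho],\qquad F_\lambda=F(g_\lambda).$$
Then $u_\rho=U(g_\lambda)$. By \eqref{graph} and \eqref{conformal}, the graph of $\omega_\lambda$ has induced metric
$$\lambda^2e^{2U(g_\lambda)}g_\lambda=F_\lambda^\star(\lambda^2\gamma).$$
Therefore $r_\lambda=(\omega_\lambda\circ F_\lambda^{-1},F_\lambda^{-1})\in\cE^1$ embeds $(\Sp,\lambda^2\gamma)$ isometrically onto this graph. After increasing $\rho_1$, all these graphs lie in the region where $\uchi$ is positive definite. Lemma \ref{regularity} then gives $r_\lambda\in\cE^{\fn}$ for all $\lambda\geq\lambda_0:=e^{\rho_1}$.

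\subsection{The Foliation}
Both remaining assertions follow from \eqref{contraction}. The fixed point lies in the interior of $\mathcal B$ and $I-DT_\rho$ is invertible there, so $\rho\mapsto u_\rho\in C^{1,\beta}(\Sp)$ is $C^1$ by the implicit function theorem. Since $T_\rho(u)$ depends only on $\rho+u$, differentiating $u_\rho=T_\rho(u_\rho)$ gives
$$u_\rho'=DT_\rho(u_\rho)\,(1+u_\rho').$$
Hence $\|u_\rho'\|_{1,\beta}\leq\frac13(1+\|u_\rho'\|_{1,\beta})$, that is, $\|u_\rho'\|_{1,\beta}\leq\frac12$. Consequently
$$\partial_\rho\log\omega_\lambda=1+u_\rho'\geq\tfrac12 .$$
For each $y$, the function $\lambda\mapsto\omega_\lambda(y)$ thus has positive derivative and tends to infinity. The $C^1$ map $(\lambda,y)\mapsto(\omega_\lambda(y),y)$ is then a bijection onto $\{s\geq\omega_{\lambda_0}(y)\}$ with invertible differential. This is the first assertion.

Finally, \eqref{contraction} gives $\|u_\rho-u_\infty\|_{1,\beta}\leq C/\lambda$. With $\omega_\infty=e^{u_\infty}$, the norms
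$$\|\omega_\lambda-\lambda\omega_\infty\|_{1,\beta}=\lambda\,\|e^{u_\rho}-e^{u_\infty}\|_{1,\beta}$$
are therefore bounded. This is the second assertion, and Theorem \ref{main} is proved.\qed

\section{Appendix}
The spaces $\cE^k$ also give a short treatment of paths of embeddings. Here $\Omega$ is any smooth convex Null Cone, possibly of finite extent in $s$, and no decay is assumed. The set $\cE^k$ is a Banach manifold, with charts $(\eta,w)\mapsto\big(\varphi+\eta,(\Psi+w)/|\Psi+w|\big)$. By \eqref{pullback} and (F1), the map
$$\cJ:\cE^k\to\cS^k\times(\Sp)^3,\qquad\cJ(r)=\big(r^\star\sigma,\Psi(p_1),\Psi(p_2),\Psi(p_3)\big)$$
is smooth. The zero counting used below is a classical device, see Vekua \cite{Vek} and Hofer-Lizan-Sikorav \cite{HLS}. It rests on the \textit{similarity principle} (\cite{Vek}, Chapter III): a $C^1$ function $\zeta$ with $|\partial_{\bar z}\zeta|\leq C|\zeta|$ is locally the product of a holomorphic function and a nowhere vanishing continuous function.

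\begin{proposition}\label{local}
For every $k\geq1$, the map $\cJ$ is a local diffeomorphism.
\end{proposition}
\begin{proof}
We show that $D\cJ(\eta,w)=\big(\cD w+\eta h,w(p_1),w(p_2),w(p_3)\big)$ is bijective. Let $(\eta,w)$ lie in its kernel, and put $\tau_j=\sigma_{ab}(r)w^a\partial_j\Psi^b$. In any $C^2$ coordinates,
$$\partial_i\tau_j+\partial_j\tau_i+\eta h_{ij}=O(|\tau|).$$
In an isothermal coordinate $z$ for $h$ we have $h_{\bar z\bar z}=0$, so $|\partial_{\bar z}\tau_{\bar z}|\leq C|\tau_{\bar z}|$. The $\partial_z$ component of the vector field $h^{-1}\tau$ is a positive multiple of $\tau_{\bar z}$. Unless this field vanishes identically, its zeros are therefore isolated and of positive index, and by the Poincar\'e-Hopf theorem there are at most two. It vanishes at $p_1,p_2,p_3$, so $w=0$ and then $\eta=0$.

Injectivity, the estimate in (F3) for $\hat\cD$, and the Arzel\`a-Ascoli theorem show that $D\cJ$ is bounded below. We have used only that $\sigma$ and $\partial_s\sigma$ are positive definite on $T\Sp$. So the same holds for the operators built, at the same $r$, from $(1-\theta)\sigma+\theta s^2\rg$ with $\theta\in[0,1]$. These depend affinely on $\theta$, so the lower bound is uniform. At $\theta=1$ the first component is
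$$\varphi^2\Psi^\star(\pounds_X\rg)+2\varphi\eta\,\Psi^\star\rg,\qquad X=w\circ\Psi^{-1},$$
and the operator is onto by Lemma \ref{round}. Hence it is onto at $\theta=0$ (\cite{GT}, Theorem 5.2).
\end{proof}

\begin{corollary}
The path $\lambda\mapsto r_\lambda\in\cE^{\fn}$ of Section 4.2 is smooth.
\end{corollary}
\begin{proof}
The path lies in the convex part of the cone. By construction $F_\lambda^{-1}(p_i)=\Phi^{-1}(p_i)$ is independent of $\lambda$, so $\cJ(r_\lambda)$ is smooth in $\lambda$. The path is continuous in $C^0$ and locally bounded in $C^{1,\beta}\times C^{2,\beta}$. By interpolation it is continuous in the space $\cE^1$ formed with the exponent $\beta/2$, where $\cJ$ is locally injective. It therefore agrees locally with the smooth path given by Proposition \ref{local} with $k=\fn$.
\end{proof}

To compare with \cite{Roe}, where $r$ is written as $\vec r=\varphi\Psi\in\mathbb R^3$, we decompose a variation as $(\eta,w)=dr(\tau^\#)+\phi\,\partial_s$. Indices are raised with $r^\star\sigma$. By \eqref{differentiated},
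$$\cD w+\eta h=\pounds_{\tau^\#}(r^\star\sigma)+\phi h .$$
The $h$-tracefree part $\hat\cD w$ of this tensor is denoted there by $L_h(\tau)$.

\begin{theorem}[\cite{Roe}, Theorem 1.2]
Let $\fn\geq2$ and $\fm\geq1$. Let $t\mapsto\gamma_t$, $|t|<b$, be a path of metrics that is continuous in $\cS^{\fn+1}$ and $C^{\fm}$ in $\cS^{\fn}$, and let $r_0\in\cE^1$ satisfy $r_0^\star\sigma=\gamma_0$. For some $\epsilon>0$ independent of $\fn,\fm$, there is a unique $C^1$ path $r_t\in\cE^1$, $|t|<\epsilon$, through $r_0$ such that
$$r_t^\star\sigma=\gamma_t,\qquad\dot r_t=dr_t(\tau_t^\#)+\phi_t\partial_s,\qquad\tau_t\perp\ker L_h\ \text{ in }L^2(\gamma_t).$$
This path is continuous in $\cE^{\fn+1}$ and $C^{\fm}$ in $\cE^{\fn}$, and it satisfies $\pounds_{\tau_t^\#}\gamma_t+\phi_th=\dot\gamma_t$.
\end{theorem}
\begin{proof}
Let $R(g,a)$ be the local inverse of $\cJ$ near $r_0\in\cE^1$, where $a\in\mathbb R^6$ is a coordinate on $(\Sp)^3$. If $g\in\cS^k$, then $R(g,a)\in\cE^k$ by Lemma \ref{regularity}. By Proposition \ref{local}, $R$ is also smooth for these finer topologies.

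Near $r_0$, the $C^1$ paths with $r_t^\star\sigma=\gamma_t$ are exactly the paths $R(\gamma_t,a(t))$ with $a\in C^1$. Let $\tau^{(0)}$ and $\tau^{(j)}$ be the 1-forms of the variations $D_gR\,\dot\gamma_t$ and $\partial R/\partial a^j$. The latter six variations are a basis for the solutions of $\cD w+\eta h=0$, so $\tau^{(1)},\dots,\tau^{(6)}$ are a basis of $\ker L_h$. The orthogonality condition reads
$$\sum_{j=1}^6\langle\tau^{(i)},\tau^{(j)}\rangle_{L^2}\,\dot a^j=-\langle\tau^{(i)},\tau^{(0)}\rangle_{L^2},\qquad i=1,\dots,6 .$$
The Gram matrix is invertible, so this is an ordinary differential equation $\dot a=V(\gamma_t,\dot\gamma_t,a)$, with $V$ smooth on an open subset of $\cS^1\times\cS^1\times\mathbb R^6$. It has a unique solution with the given initial value on an interval that does not depend on $\fn,\fm$, and this solution is $C^{\fm}$. The same argument applies at any time where two such paths meet, so uniqueness holds on the whole interval. The last equation of the theorem is the $t$-derivative of $r_t^\star\sigma=\gamma_t$.
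\end{proof}

\end{document}
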